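\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rema}[prop]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\renewcommand{\SS}{\mathbb{S}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\supp}{supp}

\title{The $p$-widths of a surface via conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

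\begin{document}

\begin{abstract}
Chodosh and Mantoulidis proved that every $p$-width of a closed Riemannian surface is a sum of lengths of closed geodesics, and that the $p$-width of the unit sphere is $2\pi\lfloor\sqrt p\rfloor$. We give short proofs of both theorems.

For the first, we pass to the limit in the local conservation laws of the sine-Gordon equation. This takes the place of inverse scattering, curvature estimates, and an induction on the Morse index. For the second, we shrink an ellipsoid on one small disk. This takes the place of the perturbation theory of geodesic nets.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Setting and results}
Let $(M,g)$ be a closed connected Riemannian surface, orientable or not. Its \emph{$p$-widths} $\omega_1(M,g)\le\omega_2(M,g)\le\cdots$ are min-max values of length on the space of mod $2$ cycles, and are defined in Section \ref{subsec:widths}. They go back to Gromov \cite{Gro88} and Guth \cite{Gut09}, and they are to length what the eigenvalues of the Laplacian are to the Dirichlet energy.

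On a surface, general min-max theory produces only stationary geodesic nets. The edges at a vertex of such a net are balanced, but they need not continue one another. Chodosh and Mantoulidis showed that closed geodesics nevertheless account for all the widths.

\begin{theo}[{\cite[Theorem 1.2]{CM23}}]\label{theo:geodesics}
For each $p\ge1$ there are distinct primitive closed geodesics $\sigma_1,\dots,\sigma_N$ in $(M,g)$ and positive integers $m_1,\dots,m_N$ with
\[
\omega_p(M,g)=\sum_{j=1}^N m_j\length_g(\sigma_j).
\]
\end{theo}

Closed geodesics are allowed to cross themselves and each other, and \emph{primitive} means traversed once. Earlier results covered $p=1$ (Calabi--Cao \cite{CC92}, Mantoulidis \cite{Man21}) and $p\le 8$ on nearly round spheres (Aiex \cite{Aie19}). From Theorem \ref{theo:geodesics}, Chodosh and Mantoulidis went on to find all the widths of the unit sphere $(\SS^2,g_0)$.

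\begin{theo}[{\cite[Theorem 1.4]{CM23}}]\label{theo:sphere}
For each $p\ge1$ we have $\omega_p(\SS^2,g_0)=2\pi\lfloor\sqrt p\rfloor$, the length of $\lfloor\sqrt p\rfloor$ great circles. The zero sets of the polynomials of degree at most $\lfloor\sqrt p\rfloor$ form an optimal sweepout.
\end{theo}

In particular, the constant in the Weyl law $\omega_p\sim a(1)\sqrt{p\area(M,g)}$ of Liokumovich--Marques--Neves \cite{LMN18} is $a(1)=\sqrt\pi$.

These results have since been refined and extended. Marx-Kuo, Sarnataro and Stryker \cite{MKSS24} bounded the index and the number of crossings of the geodesics, and Marx-Kuo \cite{MK25,MK26} treated the projective plane and the hemisphere. Sun \cite{Sun26} computed the widths of flat tori by a different method, based on lattice polygons. We know of no proof of Theorem \ref{theo:geodesics} or Theorem \ref{theo:sphere} other than the original ones, and the purpose of this paper is to give simpler ones.

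\subsection{Strategy for Theorem \ref{theo:geodesics}: conservation laws}
We start where \cite{CM23} starts. By the general theory of phase transitions, $\omega_p$ is the length of a geodesic net $V$ that arises as the limit interface of solutions of
\[
\eps^2\Delta w=\sin w\cos w,\qquad \eps\to0 .
\]
The idea of choosing this integrable equation, the elliptic sine-Gordon equation, is due to Chodosh and Mantoulidis. The difficulty is to show that the edges of $V$ at each vertex come in opposite pairs.

In \cite{CM23} this is done by blowing up to an entire solution in the plane. The ends of that solution are paired by a theorem of Liu--Wei \cite{LW22}, which rests on inverse scattering and on the asymptotics of solutions of finite index. The pairing is then carried from scale $\eps$ to scale $1$ by an induction on the Morse index, using the curvature estimates of Wang--Wei \cite{WW19}.

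We use none of these tools. Let $\tau_j\in\CC$ be the unit directions of the edges at a vertex and $m_j$ their multiplicities. Stationarity says that $\sum_j m_j\tau_j=0$, and it comes from the conservation of the stress-energy tensor. The sine-Gordon equation has a further local conservation law for every odd $n$, and we show that this one gives
\[
\sum_j m_j\tau_j^{\,n}=0 .
\]
A measure on the circle whose odd Fourier coefficients vanish is antipodally symmetric, so the edges are paired. On a curved surface the laws hold only up to an error, but the error is bounded by the energy, which does not concentrate at a vertex. Thus we never need to know what the solutions look like near the vertex.

The conservation laws are classical, as is their derivation by expanding a B\"acklund transformation in its parameter \cite{SCM73,WSK75}. It is also a familiar principle in physics that such laws force colliding solitons to keep their momenta \cite{ZZ79}. What we add is the passage to the varifold limit.

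\subsection{Strategy for Theorem \ref{theo:sphere}: a spectral gap}
As in \cite{CM23}, we approximate the sphere by an ellipsoid whose principal ellipses have lengths in arithmetic progression. Theorem \ref{theo:geodesics} confines the widths to an explicit list, and a count finishes the proof once the widths are known to increase strictly. In \cite[\S\S5--6]{CM23}, strictness is obtained from a bumpy metrics theorem for geodesic nets, a stratification of the space of nets, and Almgren--Pitts theory.

We deduce strictness from Theorem \ref{theo:geodesics} itself. Shrinking the metric on a disk pushes $\omega_p$ strictly below the old value of $\omega_{p+1}$. If the disk misses the three ellipses, a slight shrinking creates no short closed geodesic, so it does not move $\omega_p$ at all. This argument is modeled on the closing lemmas of Irie \cite{Iri15} and Irie--Marques--Neves \cite{IMN18}, in the spectral gap form given to them by Edtmair and Hutchings \cite{EH21,Hut22}.

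\subsection{Organization}
Section \ref{sec:background} states the general results on phase transitions and varifolds that we quote. Section \ref{sec:SG} proves the limit theorem for the sine-Gordon equation, and Section \ref{sec:geodesics} deduces Theorem \ref{theo:geodesics}. Sections \ref{sec:LS} and \ref{sec:sphere} prove Theorem \ref{theo:sphere}, using the known upper bound recalled in Appendix \ref{app:upper}.

\section{The $p$-widths and phase transitions}\label{sec:background}

\subsection{The $p$-widths}\label{subsec:widths}
Let $\cZ_1(M;\ZZ_2)$ be the space of mod $2$ boundaries $T=\partial\Omega$ of sets of finite perimeter $\Omega\subset M$, with the flat topology. We write $\|T\|$ for the length measure of $T$ and $\bM(T)$ for its total length. The map $\Omega\mapsto\partial\Omega$ is a double cover whose deck transformation is $\Omega\mapsto M\setminus\Omega$. Its characteristic class $\bar\lambda$ generates $H^1(\cZ_1(M;\ZZ_2);\ZZ_2)$; see \cite[\S5]{MN21}.

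\begin{defi}[\cite{Gro88,Gut09,MN17}]
A \emph{$p$-sweepout} is a continuous map $\Phi:X\to\cZ_1(M;\ZZ_2)$ on a finite cubical complex such that $\Phi^*\bar\lambda^p\ne0$ and mass does not concentrate, meaning that $\sup_{x\in X,\,q\in M}\|\Phi(x)\|(B_r(q))\to0$ as $r\to0$. The \emph{$p$-width} is
\[
\omega_p(M,g)=\inf_\Phi\ \sup_{x\in X}\bM(\Phi(x)),
\]
the infimum being over all $p$-sweepouts.
\end{defi}

The class of $p$-sweepouts does not depend on the metric. Hence $g'\le C^2g$ implies $\omega_p(M,g')\le C\omega_p(M,g)$, and $\omega_p$ is continuous in $g$. The widths are positive; a proof is included in Lemma \ref{lemm:gap}.

\subsection{Phase transitions}
For $\eps>0$, consider the energy
\[
E_\eps[w]=\frac14\int_M\Big(\eps|\nabla w|^2+\frac{\sin^2w}{\eps}\Big)
\]
and its Euler--Lagrange equation
\begin{equation}\label{eq:SG}
\eps^2\Delta_g w=\sin w\cos w .
\end{equation}
By a \emph{solution} we mean a smooth solution of \eqref{eq:SG} with $0<w<\pi$. It defines a $1$-varifold $V_\eps$ by
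\[
\int f\,dV_\eps=\frac12\int_{\{\nabla w\ne0\}}f\big(x,(\nabla w(x))^\perp\big)\,\eps|\nabla w|^2 ,
\]
where $f$ is any continuous function on the bundle of tangent lines.

To compare with the references, put $w=\frac\pi2(1+u)$. Then $E_\eps$ is the Allen--Cahn energy of $u$ for the even double-well potential $\pi^{-2}(1+\cos\pi u)$, divided by the energy $8/\pi^2$ of the one-dimensional transition. We modify the potential outside $[-1,1]$ to be uniformly convex there, which does not affect solutions.

We quote three results. They are also the background of \cite{CM23}. None of them distinguishes closed geodesics from nets, and the first two hold for general even double-well potentials.

\begin{prop}[{\cite[Theorems 3.3, 6.1]{GG18}, \cite[Theorem 1.2]{Dey22}}]\label{prop:minmax}
Fix $p\ge1$. For all small $\eps>0$ there are solutions $w_\eps$ such that $E_\eps[w_\eps]\to\omega_p(M,g)$ as $\eps\to0$.
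\end{prop}

In more detail, Gaspar and Guaraco define min-max values $c_\eps(p)$ of $E_\eps$ and show that these are critical values whenever they are below $E_\eps[\pi/2]=\area(M)/4\eps$. They prove $\liminf c_\eps(p)\ge\omega_p$, and Dey proves $\limsup c_\eps(p)\le\omega_p$. As $\omega_p>0$, the critical points are not the constants $0$ and $\pi$, so $0<w_\eps<\pi$ by the maximum principle. Dey's paper is written for dimension at least three, the range in which min-max hypersurfaces are regular. The comparison of widths involves no regularity theory, and we use it for surfaces just as \cite[\S2.4]{CM23} does.

\begin{prop}[{\cite[Theorem 1, Proposition 4.3]{HT00}, \cite[Appendix B]{Gua18}}]\label{prop:HT}
Let $w_\eps$ be solutions with bounded energy, for a sequence $\eps\to0$. Then
\begin{equation}\label{eq:equipartition}
\int_M\Big|\eps|\nabla w_\eps|^2-\frac{\sin^2w_\eps}{\eps}\Big|\to0 .
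\end{equation}
Along a subsequence, $V_\eps$ converges to a stationary integral $1$-varifold $V$ with $\|V\|(M)=\lim E_\eps[w_\eps]$.
\end{prop}

\begin{prop}[{\cite[\S3]{AA76}}]\label{prop:AA}
A stationary integral $1$-varifold in $(M,g)$ is a finite sum of geodesic segments (edges) with positive integer multiplicities, which meet only at their endpoints (vertices).
\end{prop}

\section{The sine-Gordon limit theorem}\label{sec:SG}

The goal of this section is the following theorem. It is \cite[Theorem 3.1]{CM23} with the hypothesis of bounded Morse index removed.

\begin{theo}\label{theo:limit}
Every limit $V$ as in Proposition \ref{prop:HT} is a finite sum of distinct primitive closed geodesics with positive integer multiplicities.
\end{theo}

\subsection{Reduction to an identity at each vertex}

\begin{prop}\label{prop:moments}
Let $q$ be a vertex of $V$, and identify $T_qM$ isometrically with $\CC$. Let $\tau_1,\dots,\tau_k$ be the unit directions in which edges leave $q$, and $m_1,\dots,m_k$ their multiplicities. Then
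\[
\sum_{j=1}^k m_j\tau_j^{\,n}=0\qquad\text{for every odd }n\ge1 .
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{theo:limit}, assuming Proposition \ref{prop:moments}]
Consider the real measure $\sum_j m_j(\delta_{\tau_j}-\delta_{-\tau_j})$ on the unit circle. Its even Fourier coefficients vanish by symmetry, and its odd ones vanish by the proposition. So the measure is zero. In other words, each edge arriving at a vertex is continued, as a geodesic, by an edge of the same multiplicity.

Continuation permutes the finitely many oriented edges. Each cycle of this permutation is a primitive closed geodesic along which the multiplicity is constant. No cycle contains both orientations of an edge, since a geodesic cannot retrace itself. Keeping one cycle from each pair of opposite cycles gives the decomposition.
\end{proof}

For the rest of the section we work in an isothermal coordinate $z=x+iy$ on a disk $U$ centered at $q$, so that $g=\rho|dz|^2$ with $\rho(0)=1$. We write $w$ for $w_\eps$, and set
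\[
D=2\eps\,\partial_z,\qquad \bar D=2\eps\,\partial_{\bar z},\qquad S=\sin w,\qquad \kappa=\frac{Dw}{S},\qquad d\mu_\eps=\frac{S^2}{2\eps}\,dx\,dy .
\]
Equation \eqref{eq:SG} becomes
\begin{equation}\label{eq:local}
D\bar Dw=\rho\sin w\cos w .
\end{equation}
The measures $\mu_\eps$ have locally bounded mass, and $|\kappa|^2\mu_\eps=\|V_\eps\|$. By \eqref{eq:equipartition},
\begin{equation}\label{eq:kappa}
\int_U\big||\kappa|^2-\rho\big|\,d\mu_\eps\to0,\qquad\text{and hence}\qquad \rho\,\mu_\eps\rightharpoonup\|V\| .
\end{equation}

The function $\kappa$ is the complex gradient of the phase $\eps\log\tan(w/2)$, a substitution used by Ilmanen \cite{Ilm93}. For a straight transition layer in the plane, $\kappa$ is a constant of modulus one. We show next that in general it behaves like a constant.

\subsection{Tame and negligible functions}

\begin{defi}
A sequence $F=(F_\eps)$ of smooth complex functions on $U$ is \emph{tame} if $\sup_K\eps^j|\nabla^jF_\eps|$ is bounded independently of $\eps$, for every $j\ge0$ and every compact $K\subset U$. It is \emph{negligible} if, in addition, $\int_K|F_\eps|\,d\mu_\eps\to0$ for every such $K$. We denote these two classes by $\cT$ and $\cN$.
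\end{defi}

The class $\cT$ is an algebra, closed under $D$, $\bar D$ and conjugation, and it contains every smooth function independent of $\eps$. The class $\cN$ is an ideal of $\cT$, closed under conjugation, and it contains $\eps\cT$.

\begin{lemm}\label{lemm:tame}
The functions $w$ and $\kappa$ are tame.
\end{lemm}

\begin{proof}
Dilate by $\eps^{-1}$ about a point of $K$. Then $\Delta w=\rho\sin w\cos w$ on a disk of radius $3$, where $\rho$ is bounded in every $C^j$ and $0<w<\pi$. Interior estimates bound all derivatives of $w$ on the disk of radius $2$, so $w$ is tame.

On that disk, $w$ is a positive solution of the linear equation $\Delta w=cw$, where $c=\rho\cos w\cdot(\sin w)/w$ is bounded in every $C^j$. Schauder estimates and the Harnack inequality give $|\nabla^jw|\le C_jw$ at the center. The same applies to $\pi-w$, which solves the same equation. Therefore $|\nabla^jw|\le C_j'\sin w$ for all $j\ge1$. Every derivative of $\kappa$ is a polynomial in $\sin w$, $\cos w$ and the ratios $\partial^\alpha w/\sin w$ with $|\alpha|\ge1$, and so it is bounded.
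\end{proof}

In particular, $\sin(nw)\in S\cT$ for every integer $n$, because $\sin(nw)/\sin w$ is a polynomial in $\cos w$. Note also that
\begin{equation}\label{eq:DS}
D(SF)=S\,(DF+\kappa F\cos w).
\end{equation}

\begin{lemm}\label{lemm:negligible}
The ideal $\cN$ is closed under $D$, and it contains $|\kappa|^2-\rho$ and $D\kappa$.
\end{lemm}

\begin{proof}
Let $F\in\cN$ and $0\le\chi\in C_c^\infty(U)$. Integrating by parts and using \eqref{eq:DS},
\[
\int\chi|DF|^2\,d\mu_\eps=-\frac1{2\eps}\int F\,D\big(\chi S^2\,\overline{DF}\big)\,dx\,dy\le C\int_{\supp\chi}|F|\,d\mu_\eps\to0 .
\]
So $DF\in\cN$, by the Cauchy--Schwarz inequality.

We have $|\kappa|^2-\rho\in\cN$ by \eqref{eq:kappa}. Equation \eqref{eq:local} gives
\[
D\bar\kappa=(\rho-|\kappa|^2)\cos w\in\cN ,
\]
and $D\rho\in\eps\cT\subset\cN$. Applying $D$ to $\kappa\bar\kappa-\rho$ therefore shows that $\bar\kappa D\kappa\in\cN$. Thus $\rho D\kappa\equiv\kappa\bar\kappa D\kappa\equiv0$ modulo $\cN$, and we may divide by $\rho$.
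\end{proof}

By \eqref{eq:DS} and Lemma \ref{lemm:negligible}, each of $S\cT$, $S\cN$ and $\eps S\cT$ is an ideal of $\cT$ closed under $D$.

\subsection{The conservation laws}
Part (1) of the next lemma is the classical family of conservation laws, with an error caused by the metric. Part (2) evaluates the conserved currents.

\begin{lemm}\label{lemm:laws}
For every $n\ge1$ there are $P_n,Q_n\in S^2\cT$ such that:
\begin{enumerate}
\item $\bar DP_n-D(\rho Q_n)\in\eps S^2\cT$;
\item $P_n\equiv\kappa^{n+1}S\sin nw$ and $Q_n\equiv\kappa^{n-1}S\sin nw$ modulo $S^2\cN$.
\end{enumerate}
\end{lemm}

For example, $P_1=(Dw)^2$ and $Q_1=\sin^2w$ are the components of the stress-energy tensor.

\begin{proof}
We use formal power series in a variable $t$, so no question of convergence arises. We say that a series lies in an ideal if all of its coefficients do.

Define $\phi=\sum_{n\ge1}\phi_nt^n$ by the B\"acklund equation
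\begin{equation}\label{eq:backlund}
\sin\phi=tD(\phi+2w).
\end{equation}
This equation is a recursion. It says that $\phi_1=2Dw=2\kappa S$ and that, for $n\ge2$, $\phi_n$ equals $D\phi_{n-1}$ plus a polynomial without constant term in the earlier coefficients. Hence $\phi$ exists and lies in $S\cT$. It follows that $\sin\phi$, $\sin(\phi+2w)$, $\sin(\phi/2)$ and $\sin(\phi/2+w)$ lie in $S\cT$ too. Put
\[
P=\sin^2(\phi/2),\qquad Q=t^2\sin^2(\phi/2+w),
\]
and let $P_n,Q_n\in S^2\cT$ be the coefficients of $t^{n+1}$ in $P,Q$.

\smallskip
(1). Consider the operator $L=\cos\phi-tD$. Applying $\bar D$ to \eqref{eq:backlund} and using \eqref{eq:local}, we get
\[
L(\bar D\phi)=t\rho\sin2w .
\]
By \eqref{eq:backlund} again,
\[
L\big(\sin(\phi+2w)\big)=\cos\phi\sin(\phi+2w)-\cos(\phi+2w)\sin\phi=\sin2w .
\]
So the series $R=\bar D\phi-t\rho\sin(\phi+2w)$ satisfies
\[
LR=t^2(D\rho)\sin(\phi+2w)\in\eps S\cT .
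\]
Since $L$ is the identity plus terms of positive order in $t$, induction on the coefficients gives $R\in\eps S\cT$. Now
\[
\bar DP=\tfrac12\sin\phi\,\bar D\phi,\qquad DQ=\tfrac12\,t\sin(\phi+2w)\sin\phi ,
\]
the second identity by \eqref{eq:backlund}. Therefore
\[
\bar DP-D(\rho Q)=\tfrac12R\sin\phi-Q\,D\rho\in\eps S^2\cT .
\]

\smallskip
(2). We solve \eqref{eq:backlund} explicitly, treating $\kappa$ as a constant. Regard $s$ and $w$ for the moment as independent variables, and set
\[
\psi=2\sum_{n\ge1}\frac{s^n}{n}\sin nw,\qquad A=1-2s\cos w+s^2 .
\]
The series for the logarithm gives
\[
e^{i\psi}=\frac{1-se^{-iw}}{1-se^{iw}},\qquad e^{i(\psi+2w)}=\frac{e^{iw}-s}{e^{-iw}-s}.
\]
In each fraction, the numerator times the denominator is $A$. If $e^{i\theta}=a/b$, then $\sin\theta=(a^2-b^2)/(2iab)$ and $\sin^2(\theta/2)=-(a-b)^2/(4ab)$. Also $\partial_w(\psi+2w)=2\sum_{n\ge0}s^n\cos nw=2(1-s\cos w)/A$. Thus
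\begin{gather}
\sin\psi=\frac{2s\sin w\,(1-s\cos w)}{A}=s\sin w\;\partial_w(\psi+2w),\label{eq:psi1}\\
\sin^2(\psi/2)=\frac{s^2\sin^2w}{A},\qquad
\sin^2(\psi/2+w)=\frac{\sin^2w}{A}=\sin w\sum_{n\ge1}s^{n-1}\sin nw .\label{eq:psi2}
\end{gather}

Now substitute $s=t\kappa$ and $w=w_\eps$, so that $\psi$ becomes a series in $S\cT$. By the chain rule,
\[
tD(\psi+2w)=s\sin w\;\partial_w(\psi+2w)+2(D\kappa)\sum_{n\ge1}t^{n+1}\kappa^{n-1}\sin nw .
\]
The last term lies in $S\cN$, by Lemma \ref{lemm:negligible}. So \eqref{eq:psi1} says that $\psi$ satisfies the recursion \eqref{eq:backlund} modulo $S\cN$. As this ideal is closed under $D$, induction on the coefficients gives $\phi\equiv\psi$ modulo $S\cN$.

Consequently $\sin(\phi/2)$ and $\sin(\psi/2)$ are series in $S\cT$ that agree modulo $S\cN$, so their squares agree modulo $S^2\cN$. The same holds for $\sin(\phi/2+w)$ and $\sin(\psi/2+w)$. Reading off the coefficients in \eqref{eq:psi2} proves (2).
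\end{proof}

\subsection{Passing to the limit}
Across a transition layer, $\sin w\sin nw$ and $\frac1n\sin^2w$ have the same integral when $n$ is odd. The next lemma is the weak form of this fact.

\begin{lemm}\label{lemm:average}
Let $n$ be odd and $\zeta\in C_c^\infty(U)$. As $\eps\to0$,
\begin{align*}
\frac n{2\eps}\int\zeta P_n\,dx\,dy&=\int\zeta\kappa^{n+1}\,d\mu_\eps+o(1),\\
\frac n{2\eps}\int\zeta Q_n\,dx\,dy&=\int\zeta\kappa^{n-1}\,d\mu_\eps+o(1).
\end{align*}
\end{lemm}

\begin{proof}
A term in $S^2\cN$ contributes $o(1)$ to the integrals on the left. By Lemma \ref{lemm:laws}(2), it is therefore enough to show that
\[
\frac1{2\eps}\int\zeta\kappa^jS\,(n\sin nw-\sin w)\,dx\,dy\to0\qquad\text{for }j=n\pm1 .
\]
For $n=1$ the integrand is zero. For $n\ge3$ we have $j\ge2$, and because $n$ is odd,
\[
G:=\cos w-\cos nw=2\sin\tfrac{(n+1)w}2\,\sin\tfrac{(n-1)w}2\in S^2\cT .
\]
Since $Dw=\kappa S$ and $D\kappa\in\cN$,
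\[
D(\kappa^{j-1}G)\equiv\kappa^jS\,(n\sin nw-\sin w)\quad\text{modulo }S^2\cN .
\]
Finally,
\[
\frac1{2\eps}\int\zeta\,D(\kappa^{j-1}G)\,dx\,dy=-\int\zeta_z\,\kappa^{j-1}G\,dx\,dy=O(\eps),
\]
because $\int_{\supp\zeta}S^2\,dx\,dy=O(\eps)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:moments}]
Fix an odd $n$ and a closed disk $K\subset U$ centered at $0$. Let $\chi$ be a smooth function supported in $K$. Multiply the expression in Lemma \ref{lemm:laws}(1) by $\eps^{-2}\chi$, integrate by parts, and apply Lemma \ref{lemm:average} with $\zeta=\chi_{\bar z}$ and $\zeta=\rho\chi_z$. The result is
\begin{equation}\label{eq:weak}
\Big|\int\big(\kappa^{n+1}\chi_{\bar z}-\rho\kappa^{n-1}\chi_z\big)\,d\mu_\eps\Big|\le C\int|\chi|\,d\mu_\eps+o(1),
\end{equation}
where $C$ does not depend on $\chi$ or $\eps$.

By \eqref{eq:kappa}, we may replace $\rho$ by $\kappa\bar\kappa$ on the left. Where $\kappa\ne0$, the vector $\bar\kappa$ points along $\nabla w$, so $\tau=i\bar\kappa/|\kappa|$ is a Euclidean unit tangent to the level set of $w$. Writing $\partial_\tau\chi=\tau\chi_z+\bar\tau\chi_{\bar z}$ for the directional derivative, we find that the integrand becomes
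\[
\kappa^n(\kappa\chi_{\bar z}-\bar\kappa\chi_z)=i^{n+1}|\kappa|^{n+1}\,\bar\tau^{\,n}\,\partial_\tau\chi .
\]
Using \eqref{eq:kappa} once more, we may replace $|\kappa|^{n+1}\mu_\eps$ by $\rho^{(n-1)/2}|\kappa|^2\mu_\eps=\rho^{(n-1)/2}\|V_\eps\|$. As $n$ is odd, $\bar\tau^{\,n}\partial_\tau\chi$ is unchanged when $\tau$ changes sign, so it is a continuous function on the bundle of tangent lines. We can thus let $\eps\to0$ in \eqref{eq:weak}, and obtain
\begin{equation}\label{eq:limit}
\Big|\int\rho^{(n-1)/2}\,\bar\tau^{\,n}\,\partial_\tau\chi\,dV\Big|\le C\int|\chi|\,\rho^{-1}\,d\|V\| .
\end{equation}

Take $\chi(z)=\chi_0(z/r)$, where $\chi_0$ is a fixed cutoff function supported in the unit disk with $\chi_0(0)=1$, and let $r\to0$. The right side of \eqref{eq:limit} is $O(r)$. Orient the $j$-th edge away from $0$. On its intersection with $\supp\chi$ we have $\tau=\tau_j+O(r)$ and $\rho=1+O(r)$. With respect to Euclidean arclength on this edge, $\partial_\tau\chi$ has integral $-1$ and $|\partial_\tau\chi|$ has bounded integral. So the left side of \eqref{eq:limit} is $|\sum_jm_j\bar\tau_j^{\,n}|+O(r)$, and the sum must vanish.
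\end{proof}

\section{Closed geodesics realizing the $p$-widths}\label{sec:geodesics}

\begin{proof}[Proof of Theorem \ref{theo:geodesics}]
Take the solutions given by Proposition \ref{prop:minmax}. By Proposition \ref{prop:HT}, a subsequence of their varifolds converges to a varifold $V$ of mass $\omega_p(M,g)$. By Theorem \ref{theo:limit}, $V$ is a sum of distinct primitive closed geodesics $\sigma_j$ with positive integer multiplicities $m_j$. Its mass is $\sum_jm_j\length_g(\sigma_j)$.
\end{proof}

\section{Lusternik--Schnirelmann theory on an ellipsoid}\label{sec:LS}

\subsection{Shrinking the metric on a disk}
The following is a version of the cup product argument of Gromov and Guth \cite{Gro88,Gut09}. It uses nothing from the previous two sections.

\begin{lemm}\label{lemm:gap}
Let $\beta:M\to[0,1]$ be smooth and equal to $1$ on a small geodesic disk $B$. Set $g_s=(1-s\beta)^2g$ for $0\le s<1$. There is $c>0$ such that $\omega_1(M,g)\ge c$ and
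\[
\omega_p(M,g_s)\le\omega_{p+1}(M,g)-cs\qquad\text{for all }p\ge1,\ 0\le s<1 .
\]
\end{lemm}

\begin{proof}
Lengths and areas refer to $g$ unless otherwise indicated. For $T=\partial\Omega$, put
\[
d(T)=\big|\area(B\cap\Omega)-\area(B\setminus\Omega)\big| .
\]
This is a well-defined continuous function of $T$. By the relative isoperimetric inequality in $B$, there is $c>0$ such that $\|T\|(B)\ge c$ whenever $d(T)\le\frac12\area(B)$.

Let $\Phi:X\to\cZ_1(M;\ZZ_2)$ be a $(p+1)$-sweepout, where $p\ge0$. Subdivide $X$ until $d\circ\Phi$ oscillates by at most $\frac12\area(B)$ on each cell. Let $Y$ be the union of the closed cells on which $d\circ\Phi$ has a zero, and let $Z$ be the union of the other closed cells. Then $\|\Phi(x)\|(B)\ge c$ for all $x\in Y$.

Over $Z$ we can lift $\Phi$ to the double cover, by choosing the region that contains more than half of $B$. Hence $\Phi^*\bar\lambda$ vanishes on $Z$. If $\Phi^*\bar\lambda^p$ vanished on $Y$, then $\Phi^*\bar\lambda^{p+1}$ would come from $H^{p+1}(X,Y\cup Z;\ZZ_2)=0$, which is impossible.

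For $p=0$ this shows that $Y$ is nonempty, so $\omega_1(M,g)\ge c$. For $p\ge1$ it shows that $\Phi|_Y$ is a $p$-sweepout. For $x\in Y$, the $g_s$-length of $\Phi(x)$ is
\[
\int(1-s\beta)\,d\|\Phi(x)\|\le\bM(\Phi(x))-cs .
\]
Taking the supremum over $x$ and the infimum over $\Phi$ completes the proof.
\end{proof}

\subsection{Choosing the ellipsoid}
The next lemma is due to Morse \cite[Chapter IX]{Mor34}, apart from the choice of lengths, which comes from \cite{CM23}. We include the short proof.

\begin{lemm}\label{lemm:ellipsoid}
Fix $\Lambda>0$. There are metrics $g$ on $\SS^2$, arbitrarily close to $g_0$, that have three closed geodesics $\gamma_1,\gamma_2,\gamma_3$ with these properties:
\begin{enumerate}
\item their lengths are $\ell-\delta$, $\ell$, $\ell+\delta$, with $\ell$ arbitrarily close to $2\pi$ and $\delta>0$ arbitrarily small;
\item every closed geodesic of length at most $\Lambda$ is an iterate of one of them.
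\end{enumerate}
\end{lemm}

\begin{proof}
Take the ellipsoid $\sum_ia_ix_i^2=1$ with $a_1<a_2<a_3$ close to $1$. Let $\gamma_i$ be its intersection with the plane $x_i=0$, and $\ell_i$ the length of $\gamma_i$, so that $\ell_1<\ell_2<\ell_3$. The quantity $\ell_1+\ell_3-2\ell_2$ is positive when $a_2=a_1$ and negative when $a_2=a_3$. Choosing $a_2$ to make it vanish gives (1).

Along a unit speed closed geodesic of length $l\le\Lambda$, the coordinates satisfy
\[
x_i''+a_ihx_i=0,\qquad h=\frac{\sum_ja_j(x_j')^2}{\sum_ja_j^2x_j^2}.
\]
Here $h=1+o(1)$ uniformly as $(a_1,a_2,a_3)\to(1,1,1)$. Suppose that no $x_i$ vanishes identically. By Sturm comparison, consecutive zeros of $x_i$ are $\pi+o(1)$ apart, so $x_i$ has $l/\pi+o(1)$ zeros in a period. These three integers are therefore equal. However, the $l$-periodic problem $y''+ahy=0$ has at most two eigenvalues $a$ whose eigenfunctions have a given number of zeros \cite[Chapter 8, Theorem 3.1]{CL55}. This contradiction shows that the geodesic lies in a coordinate plane, which proves (2).
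\end{proof}

\subsection{The widths increase strictly}
For a metric as in Lemma \ref{lemm:ellipsoid}, every nonempty sum of lengths of the $\gamma_i$ belongs to
\[
\cL=\{\,j\ell+m\delta:\ j,m\in\ZZ,\ j\ge1,\ |m|\le j\,\}.
\]
Since $\ell>\delta$, the set $\cL\cap[0,\Lambda]$ is finite.

\begin{prop}\label{prop:strict}
Let $g$ be as in Lemma \ref{lemm:ellipsoid}, and suppose that $\omega_p(\SS^2,g)\le\Lambda$. Then $\omega_p(\SS^2,g)\in\cL$ and $\omega_p(\SS^2,g)<\omega_{p+1}(\SS^2,g)$.
\end{prop}

\begin{proof}
In Lemma \ref{lemm:gap}, choose $\beta$ with support disjoint from $\gamma_1\cup\gamma_2\cup\gamma_3$. We claim that for small $s\geq 0$, no closed $g_s$-geodesic of length at most $\Lambda$ meets $\supp\beta$. Otherwise, since $g_s\to g$ smoothly as $s\to0$, a sequence of them would converge to a closed $g$-geodesic of length at most $\Lambda$ that meets $\supp\beta$. This contradicts Lemma \ref{lemm:ellipsoid}(2).

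So, for small $s$, every closed $g_s$-geodesic of length at most $\Lambda$ is an iterate of some $\gamma_i$ and has the same length for $g_s$ as for $g$. We have $0<\omega_p(\SS^2,g_s)\le\omega_p(\SS^2,g)\le\Lambda$. Hence Theorem \ref{theo:geodesics} places $\omega_p(\SS^2,g_s)$ in the finite set $\cL\cap[0,\Lambda]$. Being continuous in $s$, it is constant for small $s\ge0$. For small $s>0$, Lemma \ref{lemm:gap} now gives
\[
\omega_p(\SS^2,g)=\omega_p(\SS^2,g_s)\le\omega_{p+1}(\SS^2,g)-cs .\qedhere
\]
\end{proof}

\section{The $p$-widths of the round sphere}\label{sec:sphere}

\begin{proof}[Proof of Theorem \ref{theo:sphere}]
Fix $k\ge1$. By Proposition \ref{prop:upper}, the polynomials of degree at most $k$ give a $p$-sweepout by cycles of length at most $2\pi k$, for every $p<(k+1)^2$. As the widths are nondecreasing in $p$, it remains to prove that $\omega_{k^2}(\SS^2,g_0)\ge2\pi k$.

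Set $\Lambda=2\pi k+1$. Take $g$ as in Lemma \ref{lemm:ellipsoid}, so close to $g_0$ that $\omega_{k^2}(\SS^2,g)\le\Lambda$. By Proposition \ref{prop:strict}, the numbers $\omega_1(\SS^2,g),\dots,\omega_{k^2}(\SS^2,g)$ are $k^2$ distinct elements of $\cL$. The number of elements $j\ell+m\delta$ of $\cL$ with $j<k$ is at most
\[
\sum_{j=1}^{k-1}(2j+1)=k^2-1 .
\]
So one of these widths has $j\ge k$, and therefore $\omega_{k^2}(\SS^2,g)\ge k(\ell-\delta)$. Letting $g\to g_0$, $\ell\to2\pi$ and $\delta\to0$ finishes the proof.
\end{proof}

\appendix

\section{Sweepouts of the sphere by polynomials}\label{app:upper}

This construction is due to Guth \cite{Gut09} and Aiex \cite{Aie19}; see also \cite[Appendix D]{CM23}.

\begin{prop}\label{prop:upper}
Let $k\ge1$. As $f$ ranges over the nonzero restrictions to $\SS^2$ of polynomials of degree at most $k$, taken up to scaling, the cycles $\partial\{f>0\}$ form a $p$-sweepout for every $p<(k+1)^2$. Their lengths are at most $2\pi k$.
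\end{prop}

\begin{proof}
The restrictions form a vector space of dimension $N+1=(k+1)^2$. For $f\ne0$, the zero set $Z_f$ is a finite union of points and arcs, and almost every great circle meets it in at most $2k$ points. Crofton's formula states that
\[
\cH^1(Z_f\cap O)=\frac14\int_{\SS^2}\#(Z_f\cap O\cap\xi^\perp)\,d\xi
\]
for open $O\subset\SS^2$. Taking $O=\SS^2$ gives $\cH^1(Z_f)\le2\pi k$. If $O$ is a disk of radius $r<\pi/2$, the poles $\xi$ of the great circles meeting $O$ fill a band of area $4\pi\sin r$, so $\cH^1(Z_f\cap O)\le2\pi k\sin r$. Thus $\partial\{f>0\}$ has length at most $2\pi k$, and mass does not concentrate.

Since $Z_f$ has zero area, the map $f\mapsto\{f>0\}$ is continuous in $L^1$ and takes $-f$ to the complementary region. It therefore descends to a continuous map $\Phi:\RR P^N\to\cZ_1(\SS^2;\ZZ_2)$, under which the double cover of the space of cycles pulls back to $\SS^N\to\RR P^N$. So $\Phi^*\bar\lambda$ generates $H^1(\RR P^N;\ZZ_2)$, and $\Phi^*\bar\lambda^p\ne0$ for all $p\le N$.
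\end{proof}

\end{document}
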